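\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\e{{\mathrm e}}
\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{{\mathrm d}}
\def\bd{{\mathbf d}}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\mR{{\mathbb R}}
\def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}
\def\cW{{\mathcal W}}
\def\sD{{\mathscr D}}
\def\sF{{\mathscr F}}
\def\sL{{\mathscr L}}
\def\sP{{\mathscr P}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\Hd}{\textup{\textbf{(H$^{\sigma,b}$)}}}
\newcommand{\Hr}{\textup{\textbf{(H$^{\rm reg}$)}}}
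\allowdisplaybreaks

\begin{document}

\title[Diffusion approximation for McKean-Vlasov equations]{A short proof of the diffusion approximation for multi-scale McKean-Vlasov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Wu and Xie found the homogenized limit, with weak error of order $\eps$, of a multi-scale McKean-Vlasov system whose coefficients depend on the laws of both components. We give a short proof of their theorem. It estimates only the first variations of the frozen equation, solves a single Poisson equation, and never differentiates its solution in the slow law. The limit is handled by a linear backward equation on Euclidean space. No ellipticity is needed, and the test functions need only two bounded derivatives. Two of the coefficients are required to be bounded, and we show that the theorem fails if either requirement is dropped.
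\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\sP_2(\mR^d)$ be the set of probability measures on $\mR^d$ with finite second moment, $\cW_2$ the Wasserstein distance on it, and $\cL_\vartheta$ the law of a random variable $\vartheta$. For $0<\eps\leq1$ we study the system in $\mR^{d_1}\times\mR^{d_2}$
\begin{equation}\label{sde}
\left\{\begin{aligned}
\dif X^\eps_t&=F(\Theta^\eps_t)\dif t+\frac1\eps H(\Theta^\eps_t)\dif t+G(\Theta^\eps_t)\dif W^1_t,\\
\dif Y^\eps_t&=\frac1\eps c(\Theta^\eps_t)\dif t+\frac1{\eps^2}b(\cL_{X^\eps_t},Y^\eps_t,\cL_{Y^\eps_t})\dif t+\frac1\eps\sigma(\cL_{X^\eps_t},Y^\eps_t,\cL_{Y^\eps_t})\dif W^2_t,
\end{aligned}\right.
\end{equation}
where $\Theta^\eps_t:=(X^\eps_t,\cL_{X^\eps_t},Y^\eps_t,\cL_{Y^\eps_t})$ and $W=(W^1,W^2)$ is a standard Brownian motion in $\mR^{d_1}\times\mR^{d_2}$. The initial value $(X_0^\eps,Y_0^\eps)=(\xi,\eta)$ is independent of $W$ and has finite moments of all orders.

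For equations without measure dependence, the limit $\eps\to0$ is classically found with a corrector solving a Poisson equation, see \cite{PSV,PV,RX}. Dependence on the slow law is treated in \cite{BS,HLS}. The system (\ref{sde}), in which the fast law enters too, is due to Li, Wu and Xie \cite{LWX}. They discovered an additional drift in the limit and obtained the rate $\eps$. Other approaches to systems involving the fast law have since been developed for averaging problems \cite{HLX,HHLY,AO}, but we know of no other proof of the theorem of \cite{LWX}. The purpose of this paper is to give a simpler one.

To describe the limit, fix $\mu\in\sP_2(\mR^{d_1})$ and consider the frozen equation and its decoupled version,
\begin{align}
\dif Y_t^{\mu,\eta}&=b(\mu,Y_t^{\mu,\eta},\cL_{Y_t^{\mu,\eta}})\dif t+\sigma(\mu,Y_t^{\mu,\eta},\cL_{Y_t^{\mu,\eta}})\dif W^2_t,&Y_0^{\mu,\eta}&=\eta,\label{fr}\\
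\dif Y_t^{\mu,y,\nu}&=b(\mu,Y_t^{\mu,y,\nu},\cL_{Y_t^{\mu,\eta}})\dif t+\sigma(\mu,Y_t^{\mu,y,\nu},\cL_{Y_t^{\mu,\eta}})\dif W^2_t,&Y_0^{\mu,y,\nu}&=y.\nonumber
\end{align}
Here, and in Section 2, $\eta$ has an arbitrary law $\nu\in\sP_2(\mR^{d_2})$. With $a:=\sigma\sigma^*$, the corresponding generator is
\begin{align*}
\sL_0f:=b\cdot\p_yf+\tfrac12a:\p_y^2f+\int\Big[b(\mu,\tilde y,\nu)\cdot\p_\nu f(\tilde y)+\tfrac12a(\mu,\tilde y,\nu):\p_{\tilde y}\p_\nu f(\tilde y)\Big]\nu(\dif\tilde y).
\end{align*}
Let $\zeta^\mu$ be the invariant measure of (\ref{fr}). For a function $f(x,\mu,y,\nu)$ put
$$
\bar f(x,\mu):=\int f(x,\mu,y,\zeta^\mu)\zeta^\mu(\dif y),\qquad \delta f:=f-\bar f,
$$
and call $f$ \emph{centered} if $\bar f=0$. When $H$ is centered, let $\Phi$ be the centered solution of
\begin{equation}\label{po}
\sL_0\Phi=-H
\end{equation}
(see Theorem \ref{pot}), and set
$$
\Gamma(x,\mu,y):=\iint c(\tilde x,\mu,\tilde y,\zeta^\mu)\cdot\p_\nu\Phi(x,\mu,y,\zeta^\mu)(\tilde y)\,\zeta^\mu(\dif\tilde y)\mu(\dif\tilde x).
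$$
The limit equation of \cite{LWX} is
\begin{equation}\label{ave}
\begin{aligned}
\dif\bar X_t&=\Big(\bar F+\overline{H\cdot\p_x\Phi}+\overline{c\cdot\p_y\Phi}+\bar\Gamma\Big)(\bar X_t,\cL_{\bar X_t})\dif t\\
&\quad+\sqrt{\overline{GG^*}+\overline{H\Phi^*+\Phi H^*}}\,(\bar X_t,\cL_{\bar X_t})\dif W^1_t,\qquad\bar X_0=\xi.
\end{aligned}
\end{equation}
In that paper the symmetric matrix $\overline{H\Phi^*+\Phi H^*}$ is written $2\overline{H\cdot\Phi}$.

We compare laws of the slow variable in the distance
$$
\bd(\mu,\mu'):=\sup_{\psi\in\sD}\Big|\int\psi\,\dif(\mu-\mu')\Big|,\qquad \sD:=\big\{\psi\in C^2(\mR^{d_1}):|\nabla\psi|\leq1,\ |\nabla^2\psi|\leq1\big\}.
$$
Clearly $\bd\leq\cW_2$. From now on \emph{Lipschitz} refers to $\bd$ in the variable $\mu$, to $\cW_2$ in the variable $\nu$, and to the Euclidean distance in all other variables, including $\tilde y$. Our assumptions are as follows.

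\medskip
\noindent\Hd: for some $c_2>c_1\geq0$ and all $\mu,y,y',\nu,\nu'$,
\begin{align*}
|\sigma(\mu,y,\nu)-\sigma(\mu,y',\nu')|^2&+2\langle b(\mu,y,\nu)-b(\mu,y',\nu'),y-y'\rangle\\
&\leq c_1\cW_2(\nu,\nu')^2-c_2|y-y'|^2.
\end{align*}

\noindent\Hr: for $f\in\{F,G,H,c,b,\sigma\}$ and $0\leq j\leq3$, the function $\p_x^jf$ is Lipschitz, and $\p_y\p_x^jf$, $\p_\nu\p_x^jf$ are bounded and Lipschitz. For fixed $(x,\mu)$, the functions $H,b,\sigma$ have bounded Lipschitz second order derivatives in $(y,\nu)$. Finally, $c$ and $\sigma$ are bounded.

\begin{theorem}\label{main}
Assume \Hd\ and \Hr, and let $H$ be centered. Then (\ref{ave}) has a unique strong solution, and for every $T>0$ there is a constant $C_T$, independent of $\eps$, such that
$$
\sup_{t\leq T}\bd(\cL_{X^\eps_t},\cL_{\bar X_t})\leq C_T\,\eps.
$$
In particular, $\sup_{t\leq T}|\varphi(\cL_{X_t^\eps})-\varphi(\cL_{\bar X_t})|\leq C_{T,\varphi}\,\eps$ for every $\varphi\in C_b^{(3,1)}(\sP_2(\mR^{d_1}))$.
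\end{theorem}

\begin{remark}[Comparison with {\cite[Theorem 1.1]{LWX}}]\label{rem}
We read the function spaces of \cite{LWX} as they are used there: lower order derivatives are included, and bounds are uniform in all variables. Thus for $\varphi\in C_b^{(3,1)}$ the derivatives $\p_\mu\varphi$, $\p_{\tilde x}\p_\mu\varphi$ and $\p_\mu^2\varphi$ are bounded and continuous. Any function with this property has a linear functional derivative \cite[Proposition 5.51]{CD}, that is,
$$
\varphi(\mu')-\varphi(\mu)=\int_0^1\!\!\int\psi_r\,\dif(\mu'-\mu)\,\dif r\quad\text{with}\quad\nabla\psi_r=\p_\mu\varphi\big((1-r)\mu+r\mu'\big).
$$
So $\varphi$ is $\bd$-Lipschitz, and the last assertion of the theorem follows from the first. The same observation applies to $\p_x^jf$, $\p_y\p_x^jf$ and $\p_\nu\p_x^jf$ as functions of $\mu$. Hence the class $\mathbf C_b^{4,(2,2),4,(2,2)}\cap\mathcal C_b^{4,6,(3,3)}$ of \cite{LWX} has all the smoothness required in \Hr.

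It remains to discuss boundedness of the coefficients themselves. Under \Hd, $b$ is never bounded. If the notation $C_b$ is taken to bound the other five coefficients, then Theorem \ref{main} is more general than the result of \cite{LWX}, since $F,G,H$ may grow linearly. If it is taken to bound only derivatives, then our sole addition is the boundedness of $c$ and $\sigma$. The next example shows that the statement is false without it.
\end{remark}

\begin{example}\label{exa}
In both systems below \Hd\ holds, $H$ is centered, and all derivatives of positive order of the coefficients are bounded. Nevertheless the error at time $1$ is not $O(\eps)$ for $\varphi(\mu)=\int\psi\,\dif\mu$.

(i) \emph{Unbounded $c$.} Take $d_1=2$, $d_2=1$, $G=\sigma=0$, $b=-y$, $c=x_1$, $F=(0,\tanh y)$, $H=(0,\tanh y\,\sin x_2)$ and $\psi=\tanh x_2$. Let $\eta=0$ and $\xi=(\e^N,0)$ with $N$ standard normal.

(ii) \emph{Unbounded $\sigma$.} Take $d_1=d_2=1$, $F=H=c=0$, $G=y$, $b=1-y$, $\sigma=\sqrt{3/2}\,y$ and $\psi=\cos x$. Let $\xi=0$ and $\eta=1$.
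\end{example}

The proof in \cite{LWX} estimates higher variations of (\ref{fr}) and differentiates $\Phi$ and the averaged coefficients three times in $\mu$. It then solves the backward equation of (\ref{ave}) on Wasserstein space, and a further Poisson equation for each error term. We replace these steps by three arguments.
\begin{enumerate}
\item The decay of the first variation implies, by a one-line iteration, the decay of the Lipschitz constant of the gradient of the frozen semigroup. This gives all the long-time estimates that $\Phi$ needs (Lemma \ref{ly}).
\item A coupling at a fixed time shows that the fast variable is nearly in equilibrium and nearly uncorrelated with every slowly varying process. This one estimate handles all oscillating terms (Lemma \ref{flu}).
\item The slow law is a deterministic function of time. So a linear backward equation on $\mR^{d_1}$ and Gronwall's inequality for $\bd$ suffice (Section 4).
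\end{enumerate}

Each of these has antecedents. The iteration in (1) is of Doeblin--Fortet or Lasota--Yorke type \cite{DF,LY}. The coupling in (2) is a form of Khasminskii's freezing argument \cite{Kh}; for classical equations, fixed-time estimates of the joint law are obtained through Poisson equations in \cite{XZ}. Laws are treated as time-dependent parameters in \cite{HLX}, and stability in the dual of $C^2$ is used in \cite{Ko}. In (3) we also smooth by a Gaussian whose covariance absorbs the fluctuations of the quadratic variation. This idea comes from the martingale central limit theorem (see \cite{Bo}, and \cite{Mo} for a related bound with $C^2$ test functions). We have not seen elsewhere the reflected covariance that adapts it to variable, degenerate coefficients.

Section 2 constructs $\Phi$, Section 3 contains the fluctuation estimates, and Section 4 proves Theorem \ref{main}. Example \ref{exa} is verified in the Appendix, which the proof does not use.

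\medskip
\noindent{\bf Notations.} We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm, a colon for the corresponding product of matrices, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. A tilde on a random variable marks an independent copy, and $\tilde\mE$ integrates this copy only. Repeated indices are summed. The constants $C,\lambda>0$ may change from line to line and never depend on $\eps$. We set $\sL_1:=F\cdot\p_x+\frac12GG^*:\p_x^2$ and
$$
Df:=\big(\p_yf,\p_\nu f(\tilde y)\big),\qquad[f]_1:=\sup|Df|,\qquad[f]_2:=\mathrm{Lip}(Df),
$$
where the Lipschitz constant is taken in all of $(x,\mu,y,\nu,\tilde y)$.

It\^o's formula for a function $f(z,\nu)$ of an It\^o process and of the law of an It\^o process is that of \cite[Proposition 5.102]{CD}. It holds if $f,\p_zf,\p_z^2f,\p_\nu f,\p_{\tilde y}\p_\nu f$ are jointly continuous, the last two are bounded, and the coefficients of the processes have bounded fourth moments.

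\section{The Poisson equation on Wasserstein space}

\subsection{The frozen equation and its semigroup}
Since $b$ and $\sigma$ are Lipschitz, Young's inequality lets us vary $\mu$ in \Hd. After a small change of the constants $c_1<c_2$,
\begin{equation}\label{dis}
\begin{aligned}
&|\sigma(\mu,y,\nu)-\sigma(\mu',y',\nu')|^2+2\langle b(\mu,y,\nu)-b(\mu',y',\nu'),y-y'\rangle\\
&\qquad\leq c_1\cW_2(\nu,\nu')^2-c_2|y-y'|^2+C\bd(\mu,\mu')^2.
\end{aligned}
\end{equation}
Abbreviate $Y_t^y:=Y_t^{\mu,y,\nu}$. The superscript $\eta$ means that $\eta$ is substituted for $y$. Thus $Y^\eta_t=Y_t^{\mu,\eta}$, and we call its law $\nu_t$. Primes refer to a second set of data, with $(\eta,\eta')$ an optimal coupling of $\nu$ and $\nu'$. By (\ref{dis}),
$$
\frac{\dif}{\dif t}\|Y_t^y-Y_t'^{y'}\|_2^2\leq c_1\|Y_t^\eta-Y_t'^{\eta'}\|_2^2-c_2\|Y_t^y-Y_t'^{y'}\|_2^2+C\bd(\mu,\mu')^2.
$$
Such an inequality is solved by a \emph{two-step Gronwall argument}. First integrate $(y,y')$ against the law of $(\eta,\eta')$, which closes the inequality, and then insert the resulting bound in the original one. This gives
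\begin{equation}\label{con}
\begin{aligned}
\cW_2(\nu_t,\nu'_t)\leq\|Y_t^\eta-Y_t'^{\eta'}\|_2&\leq\e^{-\lambda t}\cW_2(\nu,\nu')+C\bd(\mu,\mu'),\\
\|Y_t^y-Y_t'^{y'}\|_2&\leq C\e^{-\lambda t}\big(|y-y'|+\cW_2(\nu,\nu')\big)+C\bd(\mu,\mu').
\end{aligned}
\end{equation}
By the contraction principle, (\ref{fr}) has a unique invariant measure $\zeta^\mu\in\sP_2(\mR^{d_2})$. Moreover,
\begin{equation}\label{zeta}
\cW_2(\zeta^\mu,\zeta^{\mu'})\leq C\bd(\mu,\mu'),\qquad\iint|z-z'|^2\zeta^\mu(\dif z)\zeta^\mu(\dif z')\leq C.
\end{equation}
The first bound is (\ref{con}) with $t\to\infty$. For the second, two independent stationary solutions satisfy $0=\frac{\dif}{\dif t}\mE|Z_t-Z_t'|^2\leq-c_2\mE|Z_t-Z'_t|^2+2\sup|\sigma|^2$.

Define the semigroup $\cT_tf(x,\mu,y,\nu):=\mE f(x,\mu,Y^y_t,\nu_t)$. We recall the finite-time calculus of \cite{BLPR} (see Lemma 6.1 and Theorem 7.2 there), suppressing the parameters $(x,\mu)$. If $b,\sigma,f$ have bounded Lipschitz first derivatives in $(y,\nu)$, then
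\begin{equation}\label{chain}
\p_y\cT_tf=\mE\big[\p_yf(Y_t^y,\nu_t)J_t^y\big],\qquad\p_\nu\cT_tf(\tilde y)=\mE\big[\p_yf(Y_t^y,\nu_t)K^y_t+\Lambda_tf(Y_t^y)\big].
\end{equation}
Here $J_0^y=I$, $K_0^y=0$ and, with $\p_yb$ and $\p_y\sigma$ evaluated at $(Y_t^y,\nu_t)$,
\begin{align*}
\dif J_t^y&=\p_yb\,J_t^y\dif t+\p_y\sigma\,J_t^y\dif W_t^2,\\
\dif K_t^y&=\big(\p_yb\,K_t^y+\Lambda_tb(Y_t^y)\big)\dif t+\big(\p_y\sigma\,K_t^y+\Lambda_t\sigma(Y_t^y)\big)\dif W^2_t,\\
\Lambda_tf(z)&:=\tilde\mE\big[\p_\nu f(z,\nu_t)(\tilde Y_t^{\tilde y})\tilde J_t^{\tilde y}+\p_\nu f(z,\nu_t)(\tilde Y_t^{\tilde\eta})\tilde K_t^{\tilde\eta}\big].
\end{align*}
If the second derivatives of $b,\sigma,f$ are bounded and Lipschitz too, then $\p_y^2\cT_tf$ and $\p_{\tilde y}\p_\nu\cT_tf$ exist and are continuous, and $\p_t\cT_tf=\sL_0\cT_tf$. These facts say nothing about large $t$ or about the dependence on $\mu$. Both are supplied by the next lemma.

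\begin{lemma}\label{ly}
For all $t\geq0$ we have $[\cT_tf]_1+[\cT_tf]_2\leq C\e^{-\lambda t}\big([f]_1+[f]_2\big)$.
\end{lemma}

\begin{proof}
(i) Apply \Hd\ to $(y+rh,\cL_{\vartheta+r\chi})$ and $(y,\cL_\vartheta)$, where $\vartheta,\chi\in L^2(\Omega)$. Dividing by $r^2$ and letting $r\to0$, we get
$$
\big|\p_y\sigma\,h+\mE[\p_\nu\sigma(\vartheta)\chi]\big|^2+2\big\langle\p_yb\,h+\mE[\p_\nu b(\vartheta)\chi],h\big\rangle\leq c_1\|\chi\|_2^2-c_2|h|^2.
$$
We use this column by column. With $\chi=0$ it gives $\|J_t^y\|_2^2\leq C\e^{-c_2t}$. The terms containing $\tilde J$ in the equation of $K$ are therefore bounded by $C\e^{-c_2t/2}$, and for every $\gamma>0$,
$$
\frac{\dif}{\dif t}\|K_t^y\|_2^2\leq(c_1+\gamma)\|K_t^\eta\|_2^2-(c_2-\gamma)\|K_t^y\|_2^2+C_\gamma\e^{-c_2t}.
$$
Take $2\gamma<c_2-c_1$. The two-step Gronwall argument and (\ref{chain}) give
\begin{equation}\label{dec}
\|J_t^y\|_2+\|K_t^y\|_2\leq C\e^{-\lambda t},\qquad[\cT_tf]_1\leq C\e^{-\lambda t}[f]_1.
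\end{equation}

(ii) Next we show that $J$ and $K$ are Lipschitz in the data on bounded time intervals. Let $C_t$ denote constants that increase with $t$, and put $\Delta:=\bd(\mu,\mu')+\cW_2(\nu,\nu')+|\tilde y-\tilde y'|$. The linear equations of $J$ and $K$ have bounded coefficients and, by (\ref{dec}), bounded source terms. Hence $\|J^y_s\|_4+\|K^y_s\|_4\leq C_t$ for $s\leq t$. Since $\cW_2(\nu_s,\nu_s')\leq C\Delta$, Gronwall's inequality gives successively
$$
\|Y_s^y-Y_s'^{y'}\|_4\leq C_t(\Delta+|y-y'|),\qquad\|J_s^y-J_s'^{y'}\|_2\leq C_t(\Delta+|y-y'|).
$$
For $g=b,\sigma$, the Cauchy--Schwarz inequality and (\ref{con}) then yield
$$
|\Lambda_sg(z)-\Lambda'_sg(z')|\leq C_t(\Delta+|z-z'|)+C\|K_s^\eta-K_s'^{\eta'}\|_2.
$$
Consequently,
$$
\|K_s^y-K_s'^{y'}\|_2^2\leq C_t(\Delta+|y-y'|)^2+C_t\int_0^s\big(\|K_r^y-K_r'^{y'}\|_2^2+\|K_r^\eta-K_r'^{\eta'}\|_2^2\big)\dif r,
$$
and $\|K_s^y-K_s'^{y'}\|_2\leq C_t(\Delta+|y-y'|)$ by the two-step Gronwall argument.

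(iii) Every term of (\ref{chain}) is the expectation of a component of $Df$ times $J$ or $K$. When the data change, the arguments of $Df$ move in $L^2$ by at most $C(\Delta+|x-x'|+|y-y'|)$, \emph{uniformly in $t$}, by (\ref{con}). So (\ref{dec}) and (ii) imply
$$
[\cT_tf]_2\leq C\e^{-\lambda t}[f]_2+C_t[f]_1.
$$
Fix $t_0$ with $C\e^{-\lambda t_0}\leq\frac12$. By the semigroup property and (\ref{dec}),
$$
[\cT_{(n+1)t_0}f]_2\leq\tfrac12[\cT_{nt_0}f]_2+C\e^{-\lambda nt_0}[f]_1.
$$
Hence $[\cT_{nt_0}f]_2$ decays exponentially, and the preceding inequality covers the intermediate times.
\end{proof}

\subsection{The corrector and the averaged coefficients}
Introduce the weight
$$
w(\mu,y,\nu):=1+\int|y-z|\zeta^\mu(\dif z)+\cW_2(\nu,\zeta^\mu).
$$

\begin{theorem}\label{pot}
The function $\Phi:=\int_0^\infty\cT_tH\,\dif t$ is the unique centered solution of (\ref{po}) for which $\p_y\Phi,\p_\nu\Phi,\p_y^2\Phi,\p_{\tilde y}\p_\nu\Phi$ are bounded and, for fixed $\mu$, continuous. For $0\leq j\leq3$ we have $[\p_x^j\Phi]_1+[\p_x^j\Phi]_2<\infty$ and
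\begin{equation}\label{phi}
\begin{gathered}
|\p_x^jH|+|\p_x^j\Phi|\leq Cw,\\
|\p_x^j\Phi(x,\mu,y,\nu)-\p_x^j\Phi(x',\mu',y,\nu)|\leq Cw(\mu,y,\nu)\big(|x-x'|+\bd(\mu,\mu')\big).
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
Every function $g(y,\nu)$ with $[g]_1<\infty$ satisfies
\begin{equation}\label{mean}
\Big|g(y,\nu)-\int g(z,\zeta^\mu)\zeta^\mu(\dif z)\Big|\leq[g]_1\,w(\mu,y,\nu).
\end{equation}
The functions $\p_x^jH$ and $\p_x^j\cT_tH=\cT_t\p_x^jH$ are centered, so $|\p_x^j\cT_tH|\leq C\e^{-\lambda t}w$. By Lemma \ref{ly}, $\p_x^j\Phi$ therefore exists, is centered, has finite seminorms, and obeys the first line of (\ref{phi}).

For the second line, apply (\ref{mean}) to $g=\p_x^j\Phi(x,\mu,\cdot,\cdot)-\p_x^j\Phi(x',\mu',\cdot,\cdot)$. We have $[g]_1\leq C(|x-x'|+\bd(\mu,\mu'))$. By centering, the integral in (\ref{mean}) has modulus at most $C\cW_2(\zeta^\mu,\zeta^{\mu'})\leq C\bd(\mu,\mu')$.

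The derivatives $\p_y^2\cT_tH$ and $\p_{\tilde y}\p_\nu\cT_tH$ are bounded by $C[\cT_tH]_2$, and are Lipschitz in $x$ with constant $C[\cT_t\p_xH]_2$. Both quantities are integrable in $t$. So $\Phi$ has the stated regularity, and $\sL_0\Phi=\int_0^\infty\p_t\cT_tH\,\dif t=-H$. The difference $g$ of two solutions satisfies $g=\cT_tg$ by It\^o's formula, and $\cT_tg\to\bar g=0$ by (\ref{con}).
\end{proof}

Now put
$$
B:=F+H\cdot\p_x\Phi+c\cdot\p_y\Phi+\Gamma,\qquad\Sigma:=\big(G,\ \p_y\Phi\,\sigma\big),\qquad A:=\Sigma\Sigma^*.
$$

\begin{corollary}\label{cor}
Equation (\ref{ave}) has drift $\bar B$ and diffusion coefficient $\sqrt{\bar A}$. The functions $\p_x^j\Sigma$, $\p_x^j\bar B$ for $0\leq j\leq2$, and $\sqrt{\bar A}$, are Lipschitz. In particular, (\ref{ave}) has a unique strong solution, and its moments are bounded on $[0,T]$.
\end{corollary}

\begin{proof}
Along a stationary solution of (\ref{fr}) we have $\dif\Phi=-H\dif t+\p_y\Phi\,\sigma\,\dif W^2_t$. Since $\mE[\Phi\Phi^*]$ is constant, $\overline{H\Phi^*+\Phi H^*}=\overline{\p_y\Phi\,a\,(\p_y\Phi)^*}$. This proves the first claim.

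The function $\p_y\Phi\,\sigma$ and its first two $x$-derivatives are products of bounded Lipschitz functions, which settles $\Sigma$. For $\bar B$, let $(Z,Z')$ be an optimal coupling of $\zeta^\mu$ and $\zeta^{\mu'}$. By (\ref{zeta}) and Theorem \ref{pot}, each factor $g$ occurring in $\p_x^jB$ satisfies
$$
\|g(x,\mu,Z,\zeta^\mu)-g(x',\mu',Z',\zeta^{\mu'})\|_2\leq C\big(|x-x'|+\bd(\mu,\mu')\big).
$$
For $g=\p_x^j\Gamma$ we also use that $\p_xc$ and $\p_x^2c$ are bounded, so that integration against $\mu(\dif\tilde x)$ is $\bd$-Lipschitz. The factors occurring in products are bounded by $Cw$, hence bounded in $L^2$ by (\ref{zeta}). So $\p_x^j\bar B$ is Lipschitz by the Cauchy--Schwarz inequality.

Finally, $|\sqrt{S^*S}-\sqrt{S'^*S'}|\leq\sqrt2\,|S-S'|$ for Hilbert--Schmidt operators \cite{AY}. Apply this to the operator $S:h\mapsto\Sigma(x,\mu,Z,\zeta^\mu)^*h$ from $\mR^{d_1}$ to $L^2(\Omega)$, for which $S^*S=\bar A(x,\mu)$.
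\end{proof}

\section{Fluctuation estimates}

We drop the superscript $\eps$ in (\ref{sde}). From now on $\mu_t,\nu_t,\bar\mu_t$ are the laws of $X_t,Y_t,\bar X_t$, and $(\sF_t)$ is the filtration generated by $\xi,\eta,W$. We may assume that $\eps$ is small, because for $\eps\geq\eps_0$ the theorem follows from the usual moment bound for Lipschitz equations. We work on $[0,T_\eps]$, where $T_\eps$ is the deterministic time
$$
T_\eps:=T\wedge\inf\big\{t:\bd(\mu_t,\bar\mu_t)+\eps\mE|X_t|^2\geq1\big\}.
$$
On this interval $\bd(\mu_t,\delta_0)\leq C$. It will turn out that $T_\eps=T$.

For a process $V$ and a deterministic function $r$, the notation $V_t=O(r_t)$ means that $\|V_t\|_p\leq C_pr_t$ for all $p<\infty$ and $t\leq T_\eps$. Set
$$
\kappa_t:=\sup_{\psi\in\sD}\big|\mE\big[H(\Theta_t)\cdot\nabla\psi(X_t)+\eps\sL_1\psi(\Theta_t)\big]\big|.
$$
The expectation equals $\eps\frac{\dif}{\dif t}\mE\psi(X_t)$, so
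\begin{equation}\label{speed}
\eps\,\bd(\mu_s,\mu_t)\leq\int_s^t\kappa_r\,\dif r.
\end{equation}
We first remove the singular drift by passing to $\hat X_t:=X_t+\eps\Phi(\Theta_t)$.

\begin{lemma}\label{mom}
We have $X_t,Y_t=O(1)$, $\hat X_t-X_t=O(\eps)$ and $\kappa_t\leq C$. If $|t-s|\leq\eps^2$, then $X_t-X_s=O(\eps)$. Moreover,
\begin{equation}\label{hat}
\dif\hat X_t=\big(\beta_t+O(\eps+\kappa_t)\big)\dif t+\big(\Sigma(\Theta_t)+O(\eps)\big)\dif W_t,
\end{equation}
where $\beta_t:=(B-\Gamma)(\Theta_t)+\tilde\mE\big[c(\tilde\Theta_t)\cdot\p_\nu\Phi(\Theta_t)(\tilde Y_t)\big]$.
\end{lemma}

\begin{proof}
(i) Let $p\geq2$. By \Hd\ and the boundedness of $c$ and $\sigma$, the drift of $|Y_t|^p$ is at most
$$
\frac p{2\eps^2}|Y_t|^{p-2}\big(c_1\|Y_t\|_2^2-c_2|Y_t|^2+C(1+|Y_t|)\big).
$$
As $\mE|Y_t|^{p-2}\,\mE|Y_t|^2\leq\mE|Y_t|^p$, we get $Y_t=O(1)$. The drift is then at most $C\eps^{-2}$, so $\eps Y_{t\wedge\tau}=O(1)$ for every stopping time $\tau$. The same computation for (\ref{fr}) started at $0$, together with Fatou's lemma, bounds all moments of $\zeta^{\mu_t}$. Thus $w(\mu_t,Y_t,\nu_t)\leq C(1+|Y_t|)$, and (\ref{phi}) shows that $H(\Theta_t)$ and $\p_x^j\Phi(\Theta_t)$ are $O(1)$. Since $\eps\mE|X_t|^2\leq1$, it follows that $\kappa_t\leq C$. Gronwall's inequality gives the crude bound $X_t=O(1/\eps)$.

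(ii) We claim that
\begin{equation}\label{ito}
\dif\hat X_t=\big(\beta_t+\eps\sL_1\Phi(\Theta_t)+R_t\big)\dif t+\Sigma(\Theta_t)\dif W_t+\eps(\p_x\Phi\,G)(\Theta_t)\dif W^1_t,
\end{equation}
where $|R_t|\leq C(1+|Y_t|)\kappa_t$. Take a partition $(s_i)$ of an interval $[s,t]$, and apply It\^o's formula to $\eps\Phi(X_r,\mu_{s_i},Y_r,\nu_r)$ for $r\in[s_i,s_{i+1}]$. By (\ref{po}) and the Lipschitz continuity of $b,a,H$, its terms of order $1/\eps$ add up to $-H(\Theta_r)/\eps$, with an error at most $C\bd(\mu_{s_i},\mu_r)/\eps$. Its other terms involve only $\p_x\Phi,\p_x^2\Phi,D\Phi$, which are continuous in $\mu$. So, as the mesh tends to $0$, we obtain all terms of (\ref{ito}) except $R$.

What remains is the limit of the sum of the changes caused by replacing $\mu_{s_i}$ with $\mu_{s_{i+1}}$ at time $s_{i+1}$. By (\ref{phi}) and (\ref{speed}), this sum is bounded by
$$
C\sum_i(1+|Y_{s_{i+1}}|)\int_{s_i}^{s_{i+1}}\kappa_r\,\dif r\ \longrightarrow\ C\int_s^t(1+|Y_r|)\kappa_r\,\dif r.
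$$
The remainder is therefore absolutely continuous, with a density $R$ as claimed.

(iii) Let $\tau:=\inf\{t:|X_t|\geq\eps^{-1/2}\}$. Before $\tau$, all coefficients in (\ref{ito}) are bounded by $C(1+|\hat X_t|+|Y_t|^3)$. Gronwall's inequality gives $\hat X_{t\wedge\tau}=O(1)$, and then $X_{t\wedge\tau}=O(1)$ by (i). Hence $\mP(\tau\leq t)\leq C_p\eps^{2p}$ for every $p$, and the crude bound yields
$$
\mE|X_t|^p\leq\mE|X_{t\wedge\tau}|^p+\|X_t\|_{2p}^p\,\mP(\tau\leq t)^{1/2}\leq C_p.
$$
Now (\ref{hat}) follows from (\ref{ito}), and the bound on $X_t-X_s$ from (\ref{sde}).
\end{proof}

Call an adapted process $V$ \emph{slow} if
$$
|V_t|\leq C,\qquad\|V_t-V_s\|_2\leq C\eps\quad\text{whenever }|t-s|\leq\eps^2.
$$
Call a function $f$ \emph{admissible} if both $g=f$ and $g=\p_xf$ satisfy
$$
|g(x,\mu,y,\nu)-g(x,\mu,y',\nu')|\leq C(1+|x|+|y|+|y'|)\big(|y-y'|+\cW_2(\nu,\nu')\big),
$$
uniformly for $\mu$ in $\bd$-bounded sets and $\nu,\nu'$ in $\cW_2$-bounded sets. By Section 2 and the product rule, $H$, $B$, $A$ and $\p_xA$ are admissible. For a sufficiently small $\lambda>0$ put
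$$
\rho_t:=\eps+\e^{-\lambda t/\eps^2},\qquad\text{so that}\qquad\int_0^T\rho_t\,\dif t\leq C\eps.
$$

\begin{lemma}\label{flu}
If $f$ is admissible and $V$ is slow, then $|\mE[\delta f(\Theta_t)V_t]|\leq C\rho_t$ for all $t\leq T_\eps$. The constant depends on $f$ and $V$ only through the constants in these two definitions.
\end{lemma}

\begin{proof}
Fix $t$ and put $\zeta:=\zeta^{\mu_t}$. Let $Z_0$ have law $\zeta$ and be independent of $(\xi,\eta,W)$, and let $Z$ be the stationary process
$$
\dif Z_s=\eps^{-2}b(\mu_t,Z_s,\zeta)\dif s+\eps^{-1}\sigma(\mu_t,Z_s,\zeta)\dif W^2_s.
$$
By (\ref{dis}), (\ref{speed}) and the boundedness of $c$ and $\kappa$, the function $m(s):=\|Y_s-Z_s\|_2^2$ satisfies
$$
\eps^2m'(s)\leq-2\lambda m(s)+C\eps^2+C(t-s)^2/\eps^2,\qquad s\leq t.
$$
Therefore $\cW_2(\nu_t,\zeta)\leq\|Y_t-Z_t\|_2\leq C\rho_t$. Up to an error $C\rho_t$, it thus suffices to bound $\mE[g(X_t,Z_t)V_t]$, where $g(x,z):=\delta f(x,\mu_t,z,\zeta)$ has zero $\zeta$-mean in $z$.

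Go back in time along $t_k:=(t-k\eps^2)^+$. As $Z_t$ is independent of $\sF_0$, we have $\mE[g(X_0,Z_t)V_0]=0$. Hence
$$
\mE[g(X_t,Z_t)V_t]=\sum_{k\geq0:\,t_k>0}\mE\,h_k(Z_t),\qquad h_k(z):=g(X_{t_k},z)V_{t_k}-g(X_{t_{k+1}},z)V_{t_{k+1}}.
$$
Let $Z^k$ solve the equation of $Z$ from time $t_k$ on, starting from a new independent sample of $\zeta$. Then $Z_t^k$ has law $\zeta$ and is independent of $\sF_{t_k}$, so $\mE\,h_k(Z_t^k)=0$. By \Hd, $\|Z_t-Z_t^k\|_2$ decays exponentially in $k$. So does $\|Z_t-Z_t^k\|_4$, by interpolation with the sixth moment of $\zeta$. Admissibility gives
$$
|h_k(Z_t)-h_k(Z_t^k)|\leq O(1)\,|Z_t-Z_t^k|\big(|X_{t_k}-X_{t_{k+1}}|+|V_{t_k}-V_{t_{k+1}}|\big).
$$
H\"older's inequality with exponents $4,4,2$ yields $|\mE\,h_k(Z_t)|\leq C\eps\,\e^{-\lambda k}$, and we sum over $k$.
\end{proof}

\begin{corollary}\label{semi}
We have $\dif\hat X_t=\big(B(\Theta_t)+O(\rho_t)\big)\dif t+\big(\Sigma(\Theta_t)+O(\eps)\big)\dif W_t$.
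\end{corollary}

\begin{proof}
Lemma \ref{flu} with $f=H$ and $V=\nabla\psi(X)$ gives $\kappa_t\leq C\rho_t$. Next fix $(x,y)$ and apply the lemma with $V=1$ to the admissible function
$$
(\tilde x,\mu,\tilde y,\nu)\mapsto c(\tilde x,\mu,\tilde y,\nu)\cdot\p_\nu\Phi(x,\mu,y,\nu)(\tilde y).
$$
Uniformly in $(x,y)$, we get
$$
\big|\tilde\mE\big[c(\tilde\Theta_t)\cdot\p_\nu\Phi(x,\mu_t,y,\nu_t)(\tilde Y_t)\big]-\Gamma(x,\mu_t,y)\big|\leq C\rho_t.
$$
Since $t$ is fixed, we may substitute $(x,y)=(X_t,Y_t)$. Thus $|\beta_t-B(\Theta_t)|\leq C\rho_t$, and the claim follows from (\ref{hat}).
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\bar\sL_\mu:=\bar B(x,\mu)\cdot\nabla+\frac12\bar A(x,\mu):\nabla^2$, where $\nabla=\p_x$. Fix $t\leq T_\eps$ and $\psi\in\sD$. The constants below depend on neither of them.

\begin{lemma}\label{kol}
There is $u\in C^{1,2}([0,t]\times\mR^{d_1})$ such that
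$$
\p_su+\bar\sL_{\mu_s}u=0,\qquad u(t,\cdot)=\psi,\qquad|\nabla u|+|\nabla^2u|\leq C.
$$
\end{lemma}

\begin{proof}
Let $\mathbb W$ be an $\mR^{d_1+d_2}$-valued Gaussian white noise with intensity $\zeta^{\mu_r}(\dif y)\dif r$. Then $\bar\sL_{\mu_r}$ is the generator of the It\^o equation
$$
\dif\mathcal X_r=\bar B(\mathcal X_r,\mu_r)\dif r+\int\Sigma(\mathcal X_r,\mu_r,y,\zeta^{\mu_r})\,\mathbb W(\dif r,\dif y),\qquad\mathcal X_s=x.
$$
By Corollary \ref{cor}, its coefficients are continuous in time and have bounded Lipschitz $x$-derivatives of orders one and two. The solution of such an equation is twice continuously differentiable in $x$ \cite[Section 4.6]{Ku}. The two derivatives solve the linearized equations, so their moments are bounded uniformly by Gronwall's inequality. Hence $u(s,x):=\mE\psi(\mathcal X_t)$ has the stated bounds, and it solves the backward equation by the flow property and It\^o's formula.
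\end{proof}

If $\nabla^3u$ were bounded, we could now apply It\^o's formula to $u(s,\hat X_s)$ and conclude by Lemma \ref{flu}, with $V=\nabla u$ and $V=\nabla^2u$. To manage with two derivatives, we smooth $u$ by a Gaussian of covariance $\eps Q_s$ and let $Q$ absorb $\delta A$.

Put $M^{jk}_s:=\int_0^s\p_{x_k}\Sigma^{jm}(\Theta_r)\dif W_r^m$. In the ball $\mathbb B:=\{|Q-I|\leq\frac12\}$ of symmetric $d_1\times d_1$ matrices, consider the normally reflected equation
\begin{equation}\label{Q}
\dif Q_s=-\eps^{-1}\delta A(\Theta_s)\dif s+(\dif M_s)Q_s+Q_s(\dif M_s)^*-(Q_s-I)\dif\ell_s,\qquad Q_0=I.
\end{equation}
Here $\ell$ is continuous and nondecreasing, starts from $0$, and grows only when $Q_s\in\p\mathbb B$. A reflected equation in a ball, with Lipschitz coefficients and driven by a continuous semimartingale, has a unique strong solution \cite{Sl}.

\begin{lemma}\label{ref}
The process $Q$ is slow, and $\mE\ell_{T_\eps}\leq C$.
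\end{lemma}

\begin{proof}
The martingale part of (\ref{Q}) has bounded coefficients. Fix $r$. By convexity of $\mathbb B$, reflection can only decrease $|Q_s-Q_r|^2$. So for $s\geq r$,
$$
\|Q_s-Q_r\|_2^2\leq\int_r^s\big(\eps^{-2}\|Q_{s'}-Q_r\|_2^2+\|\delta A(\Theta_{s'})\|_2^2+C\big)\dif s'.
$$
As $\delta A(\Theta_s)=O(1)$, Gronwall's inequality shows that $Q$ is slow. It\^o's formula for $|Q_s-I|^2$ and Lemma \ref{flu} then give
\[
\tfrac12\mE\ell_{T_\eps}\leq C+\frac2\eps\int_0^{T_\eps}\big|\mE[\delta A(\Theta_s):(Q_s-I)]\big|\dif s\leq C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) For $Q\in\mathbb B$, let $\vartheta$ be a centered Gaussian vector with covariance $\eps Q$, and define
$$
v(s,x,Q):=\mE u(s,x+\vartheta),\qquad U^{ijk}:=\eps Q^{kl}\p_{ijl}v.
$$
Then $|v-u|\leq C\eps$ and $\p_Qv=\frac\eps2\nabla^2v$. Letting derivatives fall on the Gaussian density, we find for $n\geq0$
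\begin{equation}\label{v}
|\nabla v|\leq C,\qquad|\nabla^{2+n}v|\leq C_n\eps^{-n/2},\qquad|\p_s\nabla^nv|\leq C_n\eps^{-n/2}(1+|x|^2).
\end{equation}
Thus $\nabla v$ and $U$ are bounded and Lipschitz in $(x,Q)$, uniformly in $\eps$, and their time derivatives are at most $C\eps^{-1/2}(1+|x|^2)$. By Lemmas \ref{mom} and \ref{ref}, both are slow when evaluated at $(s,\hat X_s,Q_s)$.

In the identity $\p_sv=-\mE(\bar\sL_{\mu_s}u)(s,x+\vartheta)$, expand $\bar B$ and $\bar A$ to first order around $x$. Their second derivatives grow at most linearly, and Gaussian integration by parts gives
$$
\mE[\vartheta^k\p_iu(s,x+\vartheta)]=\eps Q^{kl}\p_{il}v,\qquad\mE[\vartheta^k\p_{ij}u(s,x+\vartheta)]=U^{ijk}.
$$
The first of these is bounded by $C\eps$. Hence, with coefficients evaluated at $(x,\mu_s)$,
\begin{equation}\label{veq}
\big|\p_sv+\bar B\cdot\nabla v+\tfrac12\bar A:\nabla^2v+\tfrac12\p_k\bar A^{ij}\,U^{ijk}\big|\leq C\eps(1+|x|).
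\end{equation}

(ii) Apply It\^o's formula to $v(s,\hat X_s,Q_s)$, using Corollary \ref{semi}, (\ref{Q}) and (\ref{v}). Besides $\p_sv\,\dif s$ and a martingale, there are four contributions, in which the coefficients are evaluated at $\Theta_s$:
\begin{align*}
\nabla v\cdot\dif\hat X+\tfrac12\nabla^2v:\dif\langle\hat X\rangle&\quad\text{gives}\quad\big(B\cdot\nabla v+\tfrac12A:\nabla^2v+O(\rho_s)\big)\dif s,\\
\tfrac\eps2\nabla^2v:\dif Q&\quad\text{gives}\quad-\tfrac12\delta A:\nabla^2v\,\dif s-\tfrac\eps2\nabla^2v:(Q-I)\dif\ell_s,\\
\tfrac\eps2\p_{ijl}v\,\dif\langle\hat X^i,Q^{jl}\rangle&\quad\text{gives}\quad\big(\tfrac12\p_kA^{ij}\,U^{ijk}+O(\eps)\big)\dif s,\\
\tfrac{\eps^2}8\p_{ijkl}v\,\dif\langle Q^{ij},Q^{kl}\rangle&\quad\text{gives}\quad O(\eps)\,\dif s.
\end{align*}
The third line uses the symmetry of $\nabla^3v$ and $\p_kA^{ij}=\Sigma^{im}\p_k\Sigma^{jm}+\Sigma^{jm}\p_k\Sigma^{im}$. Now use (\ref{veq}) at $x=\hat X_s$, and replace $\hat X_s$ by $X_s$ in $\bar B,\bar A,\p_x\bar A$ at a cost $O(\eps)$. The $\dif s$-terms containing $\nabla^2v$ cancel, and we obtain
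\begin{align*}
&\big|\mE v(t,\hat X_t,Q_t)-\mE v(0,\hat X_0,I)\big|\\
&\qquad\leq\int_0^t\Big|\mE\big[\delta B(\Theta_s)\cdot\nabla v+\tfrac12\delta(\p_kA^{ij})(\Theta_s)\,U^{ijk}\big]\Big|\dif s+C\eps(1+\mE\ell_t).
\end{align*}
By Lemmas \ref{flu} and \ref{ref}, the right side is at most $C\eps$. Since $|v-u|\leq C\eps$ and $\hat X-X=O(\eps)$, this means that
$$
|\mE\psi(X_t)-\mE u(0,\xi)|\leq C\eps.
$$

(iii) For the limit process, It\^o's formula and Corollary \ref{cor} give
$$
|\mE\psi(\bar X_t)-\mE u(0,\xi)|=\Big|\int_0^t\mE\big[(\bar\sL_{\bar\mu_s}-\bar\sL_{\mu_s})u(s,\bar X_s)\big]\dif s\Big|\leq C\int_0^t\bd(\mu_s,\bar\mu_s)\dif s.
$$
Add the last two estimates and take the supremum over $\psi\in\sD$:
$$
\bd(\mu_t,\bar\mu_t)\leq C\eps+C\int_0^t\bd(\mu_s,\bar\mu_s)\dif s,\qquad t\leq T_\eps.
$$
By Gronwall's inequality and Lemma \ref{mom}, $\bd(\mu_t,\bar\mu_t)+\eps\mE|X_t|^2\leq C\eps$ on $[0,T_\eps]$. The left side is continuous in $t$, so $T_\eps=T$ for small $\eps$. This proves the estimate for $\bd$, and the one for $\varphi$ follows by Remark \ref{rem}.
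\end{proof}

\section{Appendix}

\begin{proof}[Verification of Example \ref{exa}]
(i) Here $\zeta^\mu=\delta_0$, and the second component of (\ref{ave}) solves $\dot x=\e^N\sin x$ with $x(0)=0$. So it vanishes identically. For the original system, $Y_t=\eps\e^N(1-\e^{-t/\eps^2})$. The second component of $X_1$ equals $z(S)$, where
$$
S:=\frac1\eps\int_0^1\tanh Y_t\,\dif t,\qquad z'=\eps+\sin z,\qquad z(0)=0.
$$
Let $\eps$ be small and $L:=\log(1/\eps)$. The function $z$ increases, and $z'\geq\eps+z/2$ while $z\leq1$, so $z(2L)\geq1$. Also $S\geq2L$ on the event $\{\e^N\geq4L\}$. The error is therefore at least $\tanh(1)\,\mP(N\geq\log(4L))$, which decays more slowly than every power of $\eps$.

(ii) Here \Hd\ holds with $c_1=0$ and $c_2=\frac12$. The invariant measure $\zeta$ has density proportional to $y^{-10/3}\e^{-4/(3y)}$ on $(0,\infty)$ and second moment $4$, so $\bar X=2W^1$. Put $S:=\int_0^1Y_t^2\dif t$. Since $\mE Y_t^2=4-3\e^{-t/(2\eps^2)}$, we have $\mE S\leq4$. Denoting positive constants by $\gamma$, we find by convexity that the error is
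$$
\mE\,\e^{-S/2}-\e^{-2}\geq\mE\big[\e^{-S/2}-\e^{-2}+\tfrac12\e^{-2}(S-4)\big]\geq\gamma\,\mE[S;\,S\geq8].
$$
After any time $t$, the process $Y$ dominates the geometric Brownian motion obtained by replacing $b$ with $-y$. So, given $\sF_t$ and on the event $\{Y_t\geq6/\eps\}$, with probability at least $\gamma$ it stays above $3/\eps$ during $[t,t+\eps^2]$. For $t\leq\frac12$ this forces $S\geq9$. Hence
$$
\mE[S;\,S\geq8]\geq\gamma\int_{1/4}^{1/2}\mE\big[(Y_t-6/\eps)_+^2\big]\dif t\geq\gamma\,\eps^{1/3}.
$$
The last step holds because $\int(y-6/\eps)_+^2\zeta(\dif y)\geq\gamma\eps^{1/3}$, while $\cW_2(\cL_{Y_t},\zeta)\leq C\e^{-\lambda t/\eps^2}$.
\end{proof}

\end{document}
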